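# Linear-work parallel MIS, one residue class at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghaffari and Jiang, and independently Hutton and Melrod, proved that a maximal independent set can be computed deterministically in linear work and polylogarithmic depth. We give a simpler proof: choose one small prime $p$ and process the vertices by their residue modulo $p$. The proof uses no probability and no earlier graph algorithm. Separately, we derive the other five theorems of Ghaffari and Jiang and remove a factor $\log\log n$ from their set cover ratio.

## 1. Introduction

**Theorem 1.** A maximal independent set (MIS) of a graph with $n$ vertices and $m$ edges can be computed deterministically in $O(n+m)$ work and $O(\log^9 n)$ depth on a CREW PRAM.

This is the main theorem of Ghaffari and Jiang [GJ, Theorem 1.1], with an explicit depth bound that we have not optimized.

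### Previous work

The first polylogarithmic-depth MIS algorithms are due to Karp and Wigderson [KW], Luby [L1], and Alon, Babai and Itai [ABI]. Luby [L2], Goldberg and Spencer [GS1, GS2], and Han [H2] reduced the deterministic work to $(n+m)\log^{O(1)}n$. Ghaffari and Grunau [GG] reached $(n+m)(\log\log n)^{O(1)}$. Linear work has two known proofs.

- Ghaffari and Jiang [GJ] build a defective coloring from combinatorial designs. They use it in a two-phase rounding scheme for hitting sets with an auxiliary quadratic objective.
- Hutton and Melrod [HM] give the simplest proof I know of. They partition the vertices into polylogarithmically many parts with few internal edges, and run Luby's derandomized algorithm [L2] on each part in turn. To find the partition, they solve Luby's bit-pair benefit problem in linear work, following Han [H1]. This uses conditional expectations over a pairwise independent seed, with the constraints bucketed by leading bit. They then apply the resulting cut algorithm recursively, with bookkeeping that avoids revisiting isolated vertices and cut edges.

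### What is new

We keep the outer loop of [HM] and show that **the parts can be the residue classes modulo one small prime**. That a suitable prime exists is a one-line count, and a sieve finds it in eight passes over the edges (Lemma 1). This removes the benefit problem, the seed fixing, the bucket sort and the recursive bisection.

The outer loop also needs an MIS algorithm with polylogarithmic overhead. A reader willing to cite one, as [HM] do, needs only Lemma 1 and Section 2.3. We instead prove one in Lemma 2, by a short version of the class-merging argument of Goldberg and Spencer. Section 2 is therefore a complete proof from prefix sums, sorting and Chebyshev's bound on primes.

Sections 3 and 4 are not needed for Theorem 1. They prove the remaining results of [GJ].

**Theorem 2.** Each of the following can be computed deterministically in linear work and polylogarithmic depth.

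- **(a) Coloring.** A proper coloring in which each vertex $v$ has a color in $\{0,\dots,\deg v\}$. In particular, it uses at most $\Delta+1$ colors.
- **(b) Matching.** A maximal matching.
- **(c) Defective coloring.** Given nonnegative edge weights and any $\varepsilon\in(0,1]$, a coloring with $\lceil 2/\varepsilon\rceil$ colors in which at most an $\varepsilon$ fraction of the weight is monochromatic.
- **(d) Hitting set.** Fix $\varepsilon>0$. The input is a bipartite graph with left probabilities $\pi_u=2^{-k_u}$, for integers $0\le k_u=O(\log n)$, and right weights $w_v\ge0$. Let $c_v=\sum_{u\in N(v)}\pi_u$. The output is a set $H$ of left vertices such that
$$(c_v-1)/2<|H\cap N(v)|\le C_\varepsilon(c_v+1)$$
for right vertices $v$ carrying at least a $1-\varepsilon$ fraction of the weight.
- **(e) Set cover.** An $O(1+\log s)$-approximate minimum set cover, where $s$ is the largest set size.

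Part (e) improves the ratio $O(\log s\log\log n)$ of [GJ]. The other statements are known. Part (a) is also in [HM], and (b) goes back to Kelsen [K] and Han [H1].

### Model

Words have $O(\log n)$ bits and support the usual integer arithmetic. The vertices are $0,\dots,n-1$, and each has an array of its neighbors in arbitrary order. Put $L=\lceil\log_2 n\rceil$. We assume that $n$ exceeds a suitable constant, padding the input otherwise.

On $N$ items, prefix sums take $O(N)$ work and $O(\log N)$ depth [J]. They let us sum, filter and renumber within the same bounds. Sorting takes $O(N\log N)$ work and $O(\log N)$ depth [C].

Each algorithm below is a sequence of $L^{O(1)}$ steps. An additive $L^{O(1)}$ in the work of a step thus contributes $o(n)$ in total, and we omit such terms.

## 2. Proof of Theorem 1

### 2.1 Choosing the prime

**Lemma 1.** Consider a loopless multigraph with vertices $0,\dots,n'-1$, where $n'\le n$, and with $m'\le n^{O(1)}$ edges. In $O(n'+m')$ work and $O(L^7)$ depth we can find a prime $p=O(L^4\log L)$ such that at most $m'/L^3$ edges $uv$ satisfy $u\equiv v\pmod p$.

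*Proof.* Let $k=\lceil\sqrt L\,\rceil$. The *candidates* are the $(k^8+1)$-st through the $2k^8$-th primes. They exceed $k^8$, and they are $O(L^4\log L)$ because the $j$-th prime is $O(j\log j)$. Trial division finds them in $O(L^7)$ time.

A *collision* is a pair consisting of an edge $uv$ and a candidate that divides $u-v$. Since $0<|u-v|<2^L$, each edge is in fewer than $L$ collisions.

Split the candidates into $k$ equal groups, and keep only the group with the fewest collisions. After eight such rounds one candidate remains. It has at most $m'L/k^8\le m'/L^3$ collisions, as required.

It remains to count the collisions of all $k$ groups in linear work. Let $g(p)\in\{0,\dots,k-1\}$ be the group of $p$, let $b=kL$, and tabulate
$$T[x]=\sum_{\text{candidates }p\,\mid\, x} b^{\,g(p)}\qquad(0<x<n').$$
To do so, take the candidates one at a time and add $b^{g(p)}$ at all multiples of $p$ in parallel. There are at most $k^8$ candidates, each larger than $k^8$, so this takes at most $n'$ additions.

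Now split the edges into batches of $k$, the last possibly smaller, and sum $T[\,|u-v|\,]$ over each batch. A batch has fewer than $b$ collisions, so the $k$ base-$b$ digits of its sum are exactly its collision counts for the $k$ groups. The sum is less than $b^k=n^{o(1)}$, so it fits in a word. Forming it and reading its digits costs $O(k)$ per batch. Adding these counts over the batches gives all $k$ totals in $O(m')$ work. ∎

### 2.2 MIS with polylogarithmic overhead

**Lemma 2.** An MIS of a graph with $n'\le n$ vertices and $h$ edges can be computed in $O(n'+hL^3)$ work and $O(L^4)$ depth.

*Proof.* Move the isolated vertices to the output, leaving at most $2h$ vertices. For a vertex set $X$, let $d(X)$ be the sum of its degrees, $N(X)$ its set of neighbors, and $N[X]=X\cup N(X)$. Put $\tau=2h/(L+1)$. We first find an independent set $A$ with $d(N[A])\ge\tau$.

Maintain a list of disjoint independent sets. Start with all singletons, padded with empty sets up to the next power of two. If some set $A$ in the list has $d(N[A])\ge\tau$, return it. Otherwise name the sets $A_0,\dots,A_{r-1},B_0,\dots,B_{r-1}$, with indices modulo $r$, and define
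$$\operatorname{loss}(s)=\sum_j d\big(B_{j+s}\cap N(A_j)\big).$$
The $B_i$ are disjoint, so
$$\sum_{s=0}^{r-1}\operatorname{loss}(s)\le\sum_j d(N(A_j))<r\tau .$$
Choose $s$ with $\operatorname{loss}(s)<\tau$, and replace the list by the $r$ disjoint independent sets
$$A_j\cup\big(B_{j+s}\setminus N(A_j)\big).$$
This halves the list and discards vertices of total degree less than $\tau$. There are at most $L$ halvings. If the list shrinks to one set $A$, then $d(A)\ge 2h-L\tau=\tau$, so $A$ is returned.

To implement a test and a halving, scan the edges to list the pairs $(X,v)$ with $X$ in the list and $v\in N[X]$. Remove duplicates by sorting. Summing $\deg v$ for each $X$ gives $d(N[X])$. A pair $(A_j,v)$ with $v\in B_i$ contributes $\deg v$ to $\operatorname{loss}(i-j)$, so one more sort gives all the losses. Finding $A$ therefore takes $O(hL^2)$ work and $O(L^2)$ depth.

Add $A$ to the output, delete $N[A]$, and repeat on the remaining graph. When no vertex remains, the output is an MIS. Each repetition deletes at least $\tau/2$ edges, which is a $1/(L+1)$ fraction of the current edges. Hence there are $O(L^2)$ repetitions, and their edge counts sum to at most $(L+1)h$. ∎

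### 2.3 The algorithm

1. Find $p$ by applying Lemma 1 to the input graph $G$, and set $I=\emptyset$.
2. For $r=0,\dots,p-1$ in turn, let $U_r$ be the set of vertices $v\equiv r\pmod p$ with no neighbor in $I$. Compute an MIS of $G[U_r]$ by Lemma 2 and add it to $I$.

The set $I$ stays independent. Once a class has been processed, each of its vertices is in $I$ or has a neighbor in $I$. So the final set is an MIS.

Building $G[U_r]$ only requires scanning the adjacency arrays of $r,r+p,r+2p,\dots$, which costs $O(n+m)$ over all $r$. The graphs $G[U_r]$ have at most $n$ vertices and $m/L^3$ edges in total, so the calls to Lemma 2 also cost $O(n+m)$. The depth is $O(L^7+pL^4)=O(L^9)$. This proves Theorem 1. ∎

*Credit.* Hashing modulo a prime that divides few differences is classical; see [FKS]. Packing several counters into a word is also standard, and is used in [GJ].

## 3. Coloring and matching

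From here on we use the full model of [GJ]: concurrent writes are allowed, and the two adjacency entries of an edge point to each other. Input weights are $O(L)$-bit integers. Fractions are computed to $O(L)$ bits, and the resulting inverse-polynomial errors fit within the slack of our estimates. All depth bounds below are polylogarithmic, so we track only work.

We use three more standard linear-work operations.

- Merging two sorted lists [J].
- Stable sorting by keys from a range of size $O(L)$. Count the keys sequentially in blocks of $L$ items, then take prefix sums of the counts in key-major order.
- Sorting many nonempty lists separately by such keys. Take the lists $L$ at a time, and sort each group first by key and then by list.

**Lemma 3.** Give the edges in Lemma 1 nonnegative weights of total $W$. In linear work we can find:

1. a prime $p=L^{O(1)}$ such that the edges within residue classes weigh at most $W/L^2$;
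2. for $b\in\{2,3\}$, a $b$-coloring with monochromatic weight at most $(1/b+1/L^2)W$.

*Proof.* Assume $W>0$. Replace each edge $e$ by $\lceil m'w_e/W\rceil$ copies, at most $2m'$ in total, and apply Lemma 1. The weight within classes is at most $(W/m')(2m'/L^3)\le W/L^2$.

For (2), process the classes in turn. Each vertex takes the color with the least edge weight from it to earlier classes. At most a $1/b$ fraction of the weight between classes becomes monochromatic. ∎

### Proof of Theorem 2(a)

Process the residue classes of Lemma 1 in turn. Suppose that $v$ has $i(v)$ neighbors in its own class. Mark the colors in $\{0,\dots,\deg v\}$ used by its already colored neighbors, and give $v$ a list $\Lambda(v)$ of $i(v)+1$ unmarked colors. If $i(v)=0$, color $v$ at once. All this costs $O(n+m)$.

It now suffices to color the rest of a class with $h$ internal edges from its lists in $O(hL^2)$ work. These lists have total size $O(h)$. We use the bit-by-bit method of [BKM, GK], as [GJ] do.

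Let $t$ be the number of uncolored vertices in the class. For each of the $L$ bit positions in turn, every such vertex chooses a bit value that occurs in its list and keeps only the colors with that value. An edge between uncolored vertices is *active* if its endpoints have made the same choices so far. Give it weight $1/|\Lambda(u)|+1/|\Lambda(v)|$, and let $\Phi$ be the total active weight. Initially $\Phi\le t$, since each list is longer than the number of uncolored neighbors.

For one bit position, apply Lemma 3(1) to the active edges, obtaining a prime $p'$. Imagine that each vertex independently copies its bit from a uniformly random color in its list, leaving the list $\Lambda'(v)$. An active edge $uv$ contributes
$$\mathbf 1[u,v\text{ agree}]\,/\,|\Lambda'(v)|$$
to the new potential at its end $v$. This has expectation at most $1/|\Lambda(v)|$. If $u\equiv v\pmod{p'}$, replace the term by its upper bound $1/|\Lambda'(v)|$, which has expectation at most $2/|\Lambda(v)|$.

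The resulting sum bounds the new potential and has expectation at most $(1+L^{-2})\Phi$. None of its terms involves two vertices congruent modulo $p'$. We can therefore fix the choices one residue class at a time, each vertex minimizing the conditional expectation of the terms that involve it. This takes $O(h)$ work.

After $L$ positions the lists are singletons, and $\Phi\le(1+L^{-2})^Lt\le 3t/2$ is twice the number of monochromatic edges. Uncolor one endpoint of each such edge. At least $t/4$ vertices keep their colors. Restore the lists of the others, and use sorting to remove the colors taken by their neighbors. Each list is still longer than the number of uncolored neighbors. Thus $O(L)$ repetitions, each of work $O(hL)$, finish the class. ∎

### Proof of Theorem 2(b)

We use the classical halving along paths and cycles [IS, K].

First, a bipartite graph of maximum degree two can be 2-colored in linear work. View its edges as parity constraints. Delete an MIS, which contains at least a third of the vertices. Join the two neighbors of each deleted degree-two vertex by the implied constraint, discarding duplicates. Recurse, and then fill in the deleted vertices.

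Now direct each edge of the input graph toward its larger-numbered endpoint. Its *level* is the least $j\ge0$ such that both endpoints have degree at most $2^j$. Sort the adjacency entries stably by level, and let $E_j$ be the set of arcs of level $j$.

To halve a set of arcs, pair up the incoming arcs at every vertex, leaving at most one unpaired, and do the same for the outgoing arcs. These pairs form a union of two matchings on the arcs, which we 2-color. Keep half of the arcs, rounded up, all of the more frequent color. Every in-degree and out-degree $d$ drops to at most $\lceil d/2\rceil$.

Halving $E_j$ exactly $j$ times costs $O(|E_j|)$ work. It leaves a set $F_j$ with $|F_j|\ge|E_j|/2^j$ and with all in-degrees and out-degrees at most one.

Start with $M=\emptyset$. For $j=L,\dots,0$, add to $M$ a maximal matching among the arcs of $F_j$ whose endpoints are both unmatched. This is an MIS computation in a line graph of maximum degree two.

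Every arc of $F_i$ meets an edge of $M$ of level at least $i$, and each edge of $M$ meets at most four arcs of $F_i$. Hence
$$m\le\sum_i2^i|F_i|\le 8\sum_{e\in M}2^{\operatorname{level}(e)}\le16\sum_{v\text{ matched}}\deg v.$$
Deleting the matched vertices thus removes at least $m/32$ edges. Discard isolated vertices and repeat. The work decreases geometrically. ∎

### Proof of Theorem 2(c)

Let $q=\lceil2/\varepsilon\rceil$, and assume that the total weight $W$ is positive. If $q\ge n$, use distinct colors. Otherwise we refine repeatedly, as in [GJ]. Let $Q$ be the largest number of the form $2^j$ or $3\cdot2^j$ that is at most $q$. Then $Q\ge2q/3\ge4/(3\varepsilon)$.

Replace each edge by $\lceil10mw_e/W\rceil$ unit-weight copies, at most $11m$ in total. For each prime factor $b$ of $Q$, with multiplicity, apply Lemma 3(2) to the copies that are still monochromatic. Use the result as the next digit of the color. A vertex with no remaining copy is dropped, and its later digits are zero.

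The number of copies decreases geometrically, so the work is linear. At the end at most $11m(1+3/L^2)^L/Q\le10\varepsilon m$ copies remain. They represent weight at most $\varepsilon W$. ∎

## 4. Hitting set and set cover

Gradual rounding with small blocks comes from [GG, GJ]. We round all probabilities simultaneously under one potential. To make this possible we sort before forming blocks, a device familiar from compressed sensing [CRT]. Write $x(R)=\sum_{u\in R}x_u$.

**Lemma 4.** Fix $\delta\in(0,1]$. Take at most $n$ variables with probabilities $\pi_u$ as in Theorem 2(d). Take a family of sets $R$ of variables, called *rows*, with weights $w_R\ge0$, and put $c_R=\pi(R)$. In work linear in the size of the incidence graph, we can find a set $S$ of variables with
$$\sum_Rw_R\big(|S\cap R|-c_R\big)^2\le\sum_Rw_R\big(8c_R+4\delta c_R^2\big).$$

*Proof.* Discard empty rows, rows of weight zero, and variables in no row. Let $N=\sum_R|R|$, which we may assume is positive. For vectors $x$ with entries in $[0,1]$, define
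$$Q(x)=\sum_Rw_R\Big[(x(R)-c_R)^2+\delta c_R^2+2\sum_{u\in R}x_u(1-x_u)\Big],$$
$$\Phi(x)=Q(x)+\frac{Q(\pi)}N\sum_R\sum_{u\in R}\frac{x_u}{\pi_u}.$$
The last term will control the work. Start with $x=\pi$, so that $\Phi=2Q(\pi)$.

A variable is *live* if $0<x_u<1$. In round $j=0,1,\dots$ we choose signs $\sigma_u=\pm1$ for the live variables, with $\sigma_u=0$ for the others. Of the two vectors $x^\pm_u=x_u(1\pm\sigma_u)$, we keep the one with smaller $\Phi$. Live variables in round $j$ have $x_u=2^j\pi_u$, so after $O(L)$ rounds $x$ is the indicator of a set $S$. Expanding gives
$$\frac{\Phi(x^+)+\Phi(x^-)}2-\Phi(x)=\sum_Rw_R\Big[\Big(\sum_{u\in R}\sigma_ux_u\Big)^2-2\sum_{\text{live }u\in R}x_u^2\Big].\tag{1}$$

*Choosing the signs.* Let $B=B_j=\lceil(24/\delta)(3/2)^j\rceil$. List the live entries of a row by decreasing value, and cut them into blocks $R_1,R_2,\dots$ of size $B$, the last possibly smaller. Put
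$$y_i=x(R_i),\qquad \mu=\sum_iy_i\le x(R),\qquad Z_i=\sum_{u\in R_i}\sigma_ux_u.$$
By Cauchy–Schwarz,
$$\Big(\sum_iZ_i\Big)^2\le2Z_1^2+2\mu\sum_{i\ge2}\frac{Z_i^2}{y_{i-1}}.\tag{2}$$

Expand the right side as a quadratic form in $\sigma$. For $i\ge2$, each $u\in R_i$ has $x_u\le y_{i-1}/B$. So the diagonal terms total at most $2\sum_{u\in R_1}x_u^2+2\mu^2/B$. The off-diagonal coefficients are nonnegative. Setting all signs to $1$ and using $y_i\le y_{i-1}$ shows that they total at most $2\mu^2$.

Regard the off-diagonal terms of all rows, multiplied by $w_R$, as weighted edges between variables. There are at most $B$ per live entry, and each variable reads its adjacency array from the blocks containing it. Lemma 3(2) with $b=2$ gives signs for which these terms sum to at most $2/L^2$ times their total weight. Hence (1) is at most
$$\Big(\frac2B+\frac4{L^2}\Big)\sum_Rw_R\,x(R)^2\le\Big(\frac2B+\frac4{L^2}\Big)\frac2\delta\,\Phi(x),$$
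where we used $x(R)^2\le2(x(R)-c_R)^2+2c_R^2$.

*Error and work.* Since $\sum_j4/(\delta B_j)\le1/2$, the potential grows by a factor of at most $e^{1/2+o(1)}<2$ overall. So $\Phi\le4Q(\pi)$ throughout. At the end this gives the claimed inequality, because $Q(\pi)\le\sum_Rw_R(2c_R+\delta c_R^2)$.

In round $j$ each live entry contributes $2^jQ(\pi)/N$ to the last term of $\Phi$. There are thus at most $4N/2^j$ live entries. A round needs only these entries and the stored sums $x(R)$ of their rows. The total work is $O(\sum_jB_jN/2^j)=O(N)$. ∎

### Proof of Theorem 2(d)

Let $K\ge\max(2,32/\varepsilon)$ be a constant power of two, and let $T=\{u:\pi_u>1/K\}$. Put $R_v=N(v)\setminus T$ and $z_v=\pi(R_v)$. Apply Lemma 4 to the variables outside $T$, with probabilities $K\pi_u$, rows $R_v$, weights $w_v/(K(z_v+1))^2$ and $\delta=1/K$. Writing $h_v=|S\cap R_v|$, we get
$$\sum_vw_v\Big(\frac{h_v/K-z_v}{z_v+1}\Big)^2\le\sum_vw_v\frac{8z_v+4z_v^2}{K(z_v+1)^2}\le\frac4K\sum_vw_v.$$
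So $|h_v/K-z_v|<(z_v+1)/2$ outside a $16/K\le\varepsilon$ fraction of the weight. For these $v$,
$$(z_v-1)/2<h_v/K\le h_v\le2K(z_v+1).$$
Also $c_v-z_v\le|T\cap N(v)|\le K(c_v-z_v)$. Adding the two bounds shows that $H=S\cup T$ works with $C_\varepsilon=2K$. ∎

### Proof of Theorem 2(e)

As in [BRS], run phases $j=\lfloor\log_2s\rfloor,\dots,0$, deleting elements as they are covered. At the start of phase $j$ every set has fewer than $2^{j+1}$ elements. A set is *big* if it has at least $2^j$ elements, and the phase ends when no set is big.

**Claim.** Suppose the big sets have $N>0$ incidences in total. In $O(N)$ work we can find a family $\mathcal A$ of big sets whose selection deletes at least $N/8$ of these incidences and covers $\Omega(2^j|\mathcal A|)$ elements.

*Proof.* Consider only the big sets and their elements. Let $d_x$ be the degree of element $x$, and let $D_x$ be the power of two in $[d_x,2d_x)$. Let $D_S$ be a median of the values $D_x$ for $x\in S$, chosen from among them. Call $x\in S$ *high in $S$* if $D_x\ge D_S$, and *low in $S$* if $D_x\le D_S$. Put $\pi_S=1/D_S$ and $P=\sum_S\pi_S$. We construct two families of $O(P+1)$ sets each, and let $\mathcal A$ be their union.

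*The first family deletes $N/8$ incidences.* At least $N/2$ incidences are high. Hence the elements $x$ that are high in at least $d_x/4$ sets have total degree at least $N/4$. Each of them satisfies $\sum_{S\ni x}\pi_S\ge d_x/(4D_x)\ge1/8$.

Apply (d) to these elements, with weights $d_x$, probabilities $\min(1,8\pi_S)$ and $\varepsilon=1/16$. Include one extra right vertex of weight $N$, adjacent to every big set. The failed weight is at most $N/8$. So the extra vertex does not fail, which bounds the family size by $O(P+1)$. Every element that does not fail is covered, and these have total degree at least $N/8$.

*The second family covers $\Omega(2^j(P+1))$ elements.* If $P<100$, take any one big set. Otherwise apply Lemma 4 with probabilities $\pi_S$, with $\delta=1/100$, and with the following rows.

- For each $x$, take the row $\{S:x\text{ is low in }S\}$ with weight $1$. Its mass $c_x$ is at most $1$, and $\sum_xc_x\le2^{j+1}P$.
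- Take one row containing all big sets, with weight $w=400\cdot2^j/P$.

The bound in Lemma 4 is then at most
$$18\cdot2^jP+0.12\,wP^2\le wP^2/4=100\cdot2^jP.$$
So between $P/2$ and $3P/2$ sets are chosen. If $h_x$ counts the chosen sets in the row of $x$, then $\sum_xh_x^2=O(2^jP)$. At least half of every set is low, so $\sum_xh_x\ge2^jP/4$. By Cauchy–Schwarz, $\Omega(2^jP)$ elements have $h_x>0$. This proves the claim. ∎

Repeat the claim until the phase ends. Since $N$ decreases geometrically, this takes $O(L)$ repetitions and work linear in the initial $N$. At most $2^{j+1}\mathrm{OPT}$ elements remain when the phase starts, so the phase chooses $O(\mathrm{OPT})$ sets. This gives the approximation ratio.

It remains to supply each phase with its input. Maintain the remaining incidences of all sets of *original* size at least $2^j$, in one list ordered by set and another ordered by element. To start phase $j$, merge in the incidences of the sets of original size in $[2^j,2^{j+1})$, and filter out covered elements. These groups are prepared once by stable sorting. The resulting lists have length at most $2^{j+1}$ times the number of sets of original size at least $2^j$. Summed over $j$, this is at most $4m$, where $m$ is the original number of incidences. The total work is therefore linear. ∎
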